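\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\II}{{\mathcal I}}
\DeclareMathOperator{\ldim}{ldim}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Linearly obstructed divisors and the Koszul complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the vanishing theorem of Dumitrescu and Postinghel for divisors on $\PP^n$ blown up at general points and along their linear base locus. We show that, once the base cycles of dimension at most $r$ have been blown up, the cohomology of the strict transform is computed by the first $r+2$ terms of a Koszul complex of powers of linear forms. The theorem then amounts to the acyclicity of this complex, which we prove by a single induction. Effective and non-effective divisors are treated together.
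\end{abstract}

\maketitle

\section{Introduction}

Polynomial interpolation asks how many forms of given degree have assigned multiplicities at general points of $\PP^n$. When the multiplicities are large, linear spans of the points lie in the base locus and a parameter count gives the wrong answer. The vanishing theorems considered here measure this failure, one dimension at a time, by blowing up the spans.

We work over $\CC$. Let $p_1,\dots,p_s$ be general points of $\PP^n$. On their blow-up consider the divisor
\begin{equation}\label{divisor}
D=dH-\sum_{i=1}^s m_iE_i,\qquad d\ge0,\quad 1\le m_i\le d+1 .
\end{equation}
Put $b=b(D)=\sum_i m_i-nd$, and let $s(d)$ be the number of $m_i$ equal to $d$. For $I\subseteq\{1,\dots,s\}$, let $L_I$ be the span of the points $p_i$, $i\in I$, and set
\[
K_I=\sum_{i\in I}m_i-(|I|-1)d,\qquad k_I=\max(K_I,0),\qquad
\lambda_j=\sum_{|I|=j}\binom{n+k_I-j}{n}.
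\]
Here $\binom{N}{n}=0$ for every integer $N<n$. The \emph{linear virtual dimension} of Brambilla, Dumitrescu and Postinghel \cite{BDP} is
\[
\ldim(D)=\sum_{j\ge0}(-1)^j\lambda_j .
\]

Following \cite[Section 5.1]{DP}, we describe the linear base locus in a way that does not require $D$ to be effective. For $0\le r\le n-1$, let
\[
\Delta_r=\{I:\ |I|\le r+1,\ K_J>0\text{ for all }\emptyset\ne J\subseteq I\}.
\]
Let $X_{(r)}$ be obtained from $\PP^n$ by blowing up the strict transforms of the cycles $L_I$, $\emptyset\neq I\in\Delta_r$, in order of increasing dimension. Let $E_I$ be the divisor of $X_{(r)}$ corresponding to $L_I$; for $|I|=n$ it is the strict transform of the hyperplane $L_I$. The \emph{strict transforms} of $D$ are
\[
D_{(r)}=dH-\sum_{\emptyset\ne I\in\Delta_r}K_IE_I,\qquad \tilde D=D_{(n-1)}.
\]

\begin{definition}\label{admissible}
The divisor \eqref{divisor} is \emph{admissible} if
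\[
s\le n+1,\qquad\text{or}\qquad b\le 1,\qquad\text{or}\qquad b\le\min(n-s(d),\,s-n-2).
\]
\end{definition}

The formula $h^0(D)=\ldim(D)$ goes back to Stanley \cite{St} for $n+2$ points, in algebraic form, and to Chandler \cite{Ch} for $b\le1$. It was extended to the third range of Definition \ref{admissible} in \cite[Theorem 5.3]{BDP}. The higher cohomology of the divisors $D_{(r)}$ was found in \cite[Theorem 4.6]{BDP} for $D$ effective and $s\le n+2$. Dumitrescu and Postinghel then obtained the following description.

\begin{theorem}[{cf. \cite[Theorem 1.6]{DP}}]\label{main}
Let $n\ge1$ and let $D$ be admissible.
\begin{enumerate}
\item[(a)] We have $h^0(D)=\ldim(D)$, $h^i(\tilde D)=0$ for $1\le i\le n-1$, and $h^n(\tilde D)=\binom{b-1}{n}$. In particular, $\tilde D$ has no higher cohomology unless $s=n+1$ and $b\ge n+1$.
\item[(b)] For $0\le r\le n-1$ we have $h^i(D_{(r)})=0$ for $i\ne0,r+1$, and
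\[
h^{r+1}(D_{(r)})=\sum_{j\ge r+2}(-1)^{j-r}\lambda_j .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
This statement covers the three ranges of \cite[Theorem 1.6]{DP}, together with its final assertion on $s\le n+1$. For $s\le n+2$, points of multiplicity zero can be deleted without affecting the conclusions. For $s\ge n+3$, positivity of the $m_i$ is part of the hypothesis \cite[(4.1)]{DP}. It cannot be dropped, as plane quartics with multiplicities $(2,2,2,2,2,0)$ show.
\end{remark}

The proof in \cite{DP} relies on the two theorems of \cite{BDP} just quoted. It goes through the normal bundles of the exceptional divisors, the cohomology of Cremona transforms of the hyperplane class, and an analysis of the planar case. It then runs separate inductions for effective divisors, for toric divisors, for $n+2$ points and for more points.

The purpose of this paper is to give a proof that needs none of this. We use a complex $C(D)$ of vector spaces with $\dim C^j(D)=\lambda_j$, dual to a graded piece of a Koszul complex (Section \ref{complex}). Theorem \ref{main} follows at once from the next two results.

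\begin{theorem}\label{comparison}
Let $D$ be as in \eqref{divisor} and let $0\le r\le n-1$. Assume that $|I\cup J|\le n+1$ for all $I,J\in\Delta_r$. Then, for every $i$,
\[
H^i(X_{(r)},\OO(D_{(r)}))\cong H^i\big(C^0(D)\to C^1(D)\to\cdots\to C^{r+1}(D)\big).
\]
\end{theorem}

\begin{theorem}\label{acyclicity}
If $D$ is admissible, then $H^j(C(D))=0$ for all $j\ge1$.
\end{theorem}

No result of \cite{BDP,Ch,DP,St} is used. Besides basic properties of Koszul complexes and projective bundles, we need two classical facts:
\begin{itemize}
\item $Rf_*\OO_X=\OO_Y$ for a birational morphism $f\colon X\to Y$ of smooth projective varieties \cite[Theorem 5.10]{KM};
\item the Clebsch--Gordan formula for $\mathfrak{sl}_2$, recalled in \eqref{CG}.
\end{itemize}

Several ingredients come from earlier work. The passage from fat points to powers of linear forms is due to Emsalem and Iarrobino \cite{EI}. Reading $\ldim$ as a Koszul Euler characteristic underlies the Fr\"oberg--Iarrobino conjectures \cite{Fr,Ia,Ch}. Lemma \ref{blowup} is a standard property of wonderful models \cite{DCP}. For $m_i\le d$, Lemma \ref{toric} is a case of Demazure's toric vanishing theorem; a map to a product of projective lines serves a similar purpose in recent work of Crowley and Larson \cite{CL}. Lemma \ref{merge} combines a Horace specialisation \cite{Hi} with Watanabe's $\mathfrak{sl}_2$ approach to Stanley's theorem \cite{Wa}. Lemma \ref{remove} adapts the classical use of hyperplanes to separate one fat point from the others, as in \cite{CTV}. Our contribution is Theorem \ref{comparison}, which we have not found in the literature, and the induction that proves Theorem \ref{acyclicity}.

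Section \ref{construction} introduces the complex and records what we need about the blow-ups. Theorems \ref{comparison} and \ref{acyclicity} are proved in Sections \ref{section comparison} and \ref{section acyclicity}, which are independent of each other. Theorem \ref{main} is deduced in Section \ref{section main}.

\section{The complex and the blown-up spaces}\label{construction}

\subsection{The complex $C(D)$}\label{complex}
Let $R=\CC[y_0,\dots,y_n]$ act on $S=\CC[x_0,\dots,x_n]$ by $y_j=\partial/\partial x_j$, so that $R_e$ and $S_e$ are dual. Let $\ell_i\in R_1$ be the derivative in the direction of $p_i$, and put
\[
a_i=d+1-m_i\ge0,\qquad a_I=\sum_{i\in I}a_i,\qquad\text{so that}\qquad d-a_I=K_I-|I|.
\]
Taking $p_i$ to be a coordinate point, one sees that $F\in S_d$ has multiplicity at least $m_i$ at $p_i$ if and only if $\ell_i^{a_i}F=0$. Define
\[
C^j(D)=\bigoplus_{|I|=j}S_{d-a_I}.
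\]
For $i\notin I$, the component of the differential from $I$ to $I\cup\{i\}$ is $\ell_i^{a_i}$, with sign $(-1)^{\#\{k\in I\,:\,k<i\}}$. Then
\[
\dim C^j(D)=\lambda_j,\qquad H^0(C(D))=H^0(D).
\]
Moreover, $H^j(C(D))$ is dual to the degree $d$ part of the Koszul homology
\[
H_j(\ell_1^{a_1},\dots,\ell_s^{a_s};R).
\]
We call $D$ \emph{acyclic} if these groups vanish for all $j\ge1$. This holds when $s\le n+1$, and also when some $m_i=d+1$. Indeed, in these cases the sequence $(\ell_i^{a_i})$ is regular or contains a unit.

\subsection{The divisors $E_I$}
For $I\in\Delta_r$, put $Z_I=\sum_{\emptyset\ne J\subseteq I}E_J$.

\begin{lemma}\label{blowup}
Under the hypothesis of Theorem \ref{comparison}, the variety $X=X_{(r)}$ is smooth, and $\II_{L_I}\OO_X=\OO_X(-Z_I)$ for all $I\in\Delta_r$. Moreover, $E_I\cap E_J=\emptyset$ unless $I\subseteq J$ or $J\subseteq I$.
\end{lemma}

\begin{proof}
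For $I,J\in\Delta_r$, the points indexed by $I\cup J$ are linearly independent. Hence
\begin{equation}\label{sum}
\II_{L_I}+\II_{L_J}=\II_{L_{I\cap J}}.
\end{equation}
Suppose that the cycles $L_J$ with $|J|\le k$ have been blown up. We show by induction on $k$ that the ambient space and the strict transforms $L'_I$ are smooth, and that
\[
\II_{L_I}\OO=\II_{L'_I}\cdot\OO\Big(-\sum_{J\subseteq I,\ 1\le|J|\le k}E_J\Big),
\]
where $L'_I=\emptyset$ if $|I|\le k$. This is clear for $k=0$.

If it holds for $k$, then dividing \eqref{sum} by $\OO(-Z_{I\cap J})$ shows that $L'_I\cap L'_J=\emptyset$ whenever $|I\cap J|\le k$. So the next centres $L'_J$, $|J|=k+1$, are pairwise disjoint. Each of them is contained in $L'_I$ if $J\subseteq I$, and is disjoint from $L'_I$ otherwise. None of them lies in an earlier exceptional divisor. When a smooth centre inside a smooth subvariety $V$ is blown up, the strict transform $V'$ is smooth and $\II_V\OO=\II_{V'}\cdot\OO(-E)$. This gives the claim for $k+1$.

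Finally, \eqref{sum} shows that $Z_I-Z_{I\cap J}$ and $Z_J-Z_{I\cap J}$ are disjoint on $X$. If $I$ and $J$ are not nested, the first contains $E_I$ and the second contains $E_J$.
\end{proof}

\section{Cohomology of the strict transforms}\label{section comparison}

In this section we prove Theorem \ref{comparison}. We write $X=X_{(r)}$, and for $I\in\Delta_r$ we set
\[
D_I=dH-\sum_{\emptyset\ne J\subseteq I}K_JE_J,\qquad
V_I=\{F\in S_d:\ \ell_i^{a_i}F=0\text{ for all }i\in I\}.
\]
We view $\OO(D_I)$ and $\OO(D_{(r)})$ as subsheaves of $\OO_X(dH)$, whose space of sections is $S_d$. We first treat each $D_I$, and then glue.

\subsection{A single cycle}

\begin{lemma}\label{toric}
For $I\in\Delta_r$ we have $H^0(X,\OO(D_I))=V_I$ and $H^j(X,\OO(D_I))=0$ for $j\ge1$.
\end{lemma}

\begin{proof}
Choose coordinates in which $p_i$ is the $i$-th coordinate point for $i\in I$, relabelling the variables if necessary. The sections of $D_I$ are the forms of multiplicity at least $K_J$ along $L_J$ for all $\emptyset\ne J\subseteq I$, so they lie in $V_I$. Conversely, $V_I$ is spanned by the monomials $x^u$ with $u_i\le d-m_i$ for $i\in I$. Such a monomial has multiplicity $d-\sum_{i\in J}u_i\ge K_J$ along $L_J$. This proves the first assertion.

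For $J\subseteq I$ put $H_J=H-Z_J$. Since $K_J=K_I+\sum_{i\in I\setminus J}(d-m_i)$ and $K_\emptyset=d$, we have
\begin{equation}\label{decomposition}
D_I=K_IH_I+\sum_{i\in I}(d-m_i)H_{I\setminus\{i\}}.
\end{equation}
By Lemma \ref{blowup}, $\OO(H_J)$ is the subsheaf of $\OO(H)$ generated by the $x_j$ with $j\notin J$. Hence the $x_j$ with $j\notin I$ define a morphism $q\colon X\to B=\PP^{n-|I|}$ with $q^*\OO_B(1)=\OO(H_I)$. For each $i\in I$ we also get a surjection
\[
q^*(\OO_B\oplus\OO_B(1))\to\OO(H_{I\setminus\{i\}}),\qquad(\alpha,\beta)\mapsto\alpha x_i+\beta .
\]
Let $P\to B$ be the $\PP^1$-bundle of rank one quotients of $\OO_B\oplus\OO_B(1)$, and let $Y$ be the fibre product over $B$ of $|I|$ copies of $P$. The surjections define a morphism $f\colon X\to Y$. It is birational, because $\dim Y=n$ and $f$ determines all ratios of the coordinates.

By \eqref{decomposition}, $\OO(D_I)=f^*M$, where $M$ is the tensor product of the pull-backs of $\OO_B(K_I)$ and of $\OO_P(d-m_i)$, $i\in I$. As $Rf_*\OO_X=\OO_Y$, it suffices to show that $M$ has no higher cohomology. Since $d-m_i\ge-1$, the sheaf $M$ has no higher direct images on $B$, and its direct image is
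\[
\OO_B(K_I)\otimes\bigotimes_{i\in I}\Sym^{d-m_i}(\OO_B\oplus\OO_B(1)),\qquad\text{where }\Sym^{-1}=0 .
\]
This is a direct sum, possibly empty, of sheaves $\OO_B(e)$ with $e\ge K_I\ge0$. These have no higher cohomology.
\end{proof}

\subsection{Gluing the cycles}

\begin{proof}[Proof of Theorem \ref{comparison}]
Let $I_1,\dots,I_N$ be the maximal elements of $\Delta_r$. To a family $(A_I)_{I\in\Delta_r}$ with compatible maps $A_I\to A_{I'}$ for $I'\subseteq I$, we associate the alternating \v Cech complex
\begin{equation}\label{cech}
\bigoplus_\alpha A_{I_\alpha}\to\bigoplus_{\alpha<\beta}A_{I_\alpha\cap I_\beta}\to\cdots .
\end{equation}
We show that both sides of the theorem equal the cohomology of \eqref{cech} for the family $A_I=V_I$, with the inclusions as maps.

First take $A_I=\OO(D_I)$, and let $x\in X$. By Lemma \ref{blowup}, the sets $J$ with $x\in E_J$ form a chain, so they all lie in one $I_\gamma$. Near $x$ we therefore have $D_{(r)}=D_{I_\gamma}$, and $D_I=D_{I\cap I_\gamma}$ for all $I$. Thus inserting the index $\gamma$ is a contracting homotopy for the stalk at $x$ of \eqref{cech}, augmented by $\OO(D_{(r)})$. So \eqref{cech} is a resolution of $\OO(D_{(r)})$. By Lemma \ref{toric}, its terms have no higher cohomology and its complex of global sections is \eqref{cech} for $A_I=V_I$.

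Next, let $A_I$ be the quotient complex of $C(D)$ formed by the summands $S_{d-a_J}$ with $J\subseteq I$. This is the complex attached to the at most $n$ points indexed by $I$. By Section \ref{complex}, its only cohomology is $V_I$, in degree $0$. It remains to check that \eqref{cech} is now a resolution of the truncated complex $C^0(D)\to\cdots\to C^{r+1}(D)$.

This can be checked on one summand $S_{d-a_J}\ne0$, $|J|\le r+1$, at a time. For $\emptyset\ne J'\subseteq J$ we have $K_{J'}>d-a_{J'}\ge d-a_J\ge0$, so $J\in\Delta_r$. Hence the set $\{\alpha: J\subseteq I_\alpha\}$ is not empty. The part of \eqref{cech} indexed by $J$ is the cochain complex of the simplex on this set, with coefficients in $S_{d-a_J}$. It is a resolution of $S_{d-a_J}$, as required.
\end{proof}

\section{Acyclicity of admissible divisors}\label{section acyclicity}

In this section we prove Theorem \ref{acyclicity}. Only the complex $C(D)$ is involved, so we write $D=(n,d;m_1,\dots,m_s)$, put $h^0(D)=\dim H^0(C(D))$, and allow $n=0$. An entry $m_i\le0$ has $a_i>d$ and does not contribute to the complex. Such entries are always discarded before computing $s$ and $b$.

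The induction has two moves. One merges two points and lowers $n$; the other removes a point or a hyperplane.

\subsection{Merging two points}
For $1\le a\le a'$ and $z=y_0+y_1$, there is an isomorphism of graded $\CC[z]$-modules
\begin{equation}\label{CG}
\CC[y_0,y_1]/(y_0^{a},y_1^{a'})\cong\bigoplus_{t=0}^{a-1}\big(\CC[z]/(z^{a+a'-1-2t})\big)(-t).
\end{equation}
This is the Clebsch--Gordan formula \cite[Section 11.2]{FH}. Indeed, $\CC[y]/(y^a)$ is the irreducible $\mathfrak{sl}_2$-module of dimension $a$, with $y$ as raising operator. On the tensor product the raising operator is $z$, and the summand of dimension $a+a'-1-2t$ has its lowest weight vector in degree $t$.

\begin{lemma}\label{merge}
Let $n\ge1$, $s\ge2$ and $d\ge m_1\ge m_2$. For $0\le t\le d-m_1$, set
\[
G_t=(n-1,\ d-t;\ m_1+m_2-d+t,\ m_3-t,\dots,m_s-t).
\]
If all the $G_t$ are acyclic, then $D$ is acyclic and $h^0(D)=\sum_t h^0(G_t)$.
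\end{lemma}

\begin{proof}
Acyclicity is an open condition on $(\ell_1,\dots,\ell_s)$, and where it holds $h^0$ equals the Euler characteristic. So it is enough to prove both claims for one special choice. Take $\ell_1=y_0$, $\ell_2=y_1$, and take $\ell_3,\dots,\ell_s$ general in the subring $R'=\CC[z,y_2,\dots,y_n]$. By \eqref{CG}, as graded $R'$-modules,
\[
R/(\ell_1^{a_1},\ell_2^{a_2})\cong\bigoplus_{t=0}^{a_1-1}\big(R'/(z^{e_t})\big)(-t),\qquad e_t=a_1+a_2-1-2t .
\]
Since $(\ell_1^{a_1},\ell_2^{a_2})$ is a regular sequence in $R$ and $z^{e_t}$ is a non-zero-divisor in $R'$, we obtain
\begin{align*}
H_j(\ell_1^{a_1},\dots,\ell_s^{a_s};R)_d
&\cong H_j\big(\ell_3^{a_3},\dots,\ell_s^{a_s};R/(\ell_1^{a_1},\ell_2^{a_2})\big)_d\\
&\cong\bigoplus_t H_j(z^{e_t},\ell_3^{a_3},\dots,\ell_s^{a_s};R')_{d-t}.
\end{align*}
Up to a change of coordinates, $z,\ell_3,\dots,\ell_s$ are general linear forms of $R'$. Thus the $t$-th summand is dual to $H^j(C(G_t))$.
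\end{proof}

\subsection{Removing a point or a hyperplane}

\begin{lemma}\label{remove}
Let $s>n\ge1$ and $m_i\le d$ for all $i$, and suppose that $m_i+m_s\le d$ for $n<i<s$. Set
\begin{align*}
D'&=(n,d;\ m_1,\dots,m_{s-1}),\\
\hat D&=(n,d-1;\ m_1-1,\dots,m_n-1,m_{n+1},\dots,m_s).
\end{align*}
Assume that $D'$ is acyclic. Then $D$ is acyclic in each of the following cases:
\begin{enumerate}
\item[(i)] $\hat D$ is acyclic;
\item[(ii)] $m_s=1$ and $h^0(D')>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The summands of $C(D)$ indexed by the sets $J\cup\{s\}$, $s\notin J$, form a subcomplex with quotient $C(D')$. These summands are the spaces $S_{m_s-1-a_J}$. Since $a_i\ge m_s$ for $n<i<s$, only the sets $J\subseteq\{1,\dots,n\}$ contribute. As $\ell_1^{a_1},\dots,\ell_n^{a_n}$ is a regular sequence, the subcomplex has cohomology only in degree $1$, where it is
\[
W=\{F\in S_{m_s-1}:\ \ell_1^{a_1}F=\dots=\ell_n^{a_n}F=0\}.
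\]
The long exact sequence begins with
\begin{equation}\label{les}
0\to H^0(D)\to H^0(D')\to W\to H^1(C(D)).
\end{equation}
As $D'$ is acyclic, it shows that $D$ is acyclic if and only if the injection
\[
H^0(D')/H^0(D)\hookrightarrow W
\]
is onto. In case (ii) this holds, because $\dim W=1$ and a non-zero form of $H^0(D')$ does not vanish at the general point $p_s$.

In case (i), note that the exponents of $\hat D$ are $a_i$ for $i\le n$, and $d-m_i\ge m_s$ for $n<i<s$. So \eqref{les} also holds for $\hat D$, with the same space $W$. If $\hat D'$ denotes $\hat D$ without the point $p_s$, acyclicity of $\hat D$ gives $H^0(\hat D')/H^0(\hat D)\cong W$. The hyperplane through $p_1,\dots,p_n$ misses $p_s$, so multiplication by its equation embeds $H^0(\hat D')/H^0(\hat D)$ into $H^0(D')/H^0(D)$. Hence the latter has dimension at least $\dim W$.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Theorem \ref{acyclicity}]
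We use induction on $n+d+s$. By Section \ref{complex}, we may assume that $s\ge n+2$ and $d\ge m_1\ge\dots\ge m_s\ge1$. Then $n\ge1$, because for $n=0$ admissibility forces $s\le1$.

If $m_1=d$, then $a_1=1$. Passing to $R/(\ell_1)$ replaces $D$ by $(n-1,d;m_2,\dots,m_s)$ without changing the Koszul homology. The numbers $b$, $s-n$ and $n-s(d)$ are also unchanged, so induction applies. From now on $m_1<d$, and admissibility means that $b\le1$ or $b\le\min(n,s-n-2)$.

\medskip
\emph{Case (1): $m_1+m_2>d$ and $b\le\max(1,n-1)$.}
By Lemma \ref{merge} and induction, it suffices to show that every $G_t$ is admissible. Its multiplicities do not exceed its degree, the first one is positive, and
\begin{equation}\label{bt}
b(G_t)=b+nt-\sum_{i\ge3}\min(m_i,t).
\end{equation}
For $t=0$ there are $s-1$ points in $\PP^{n-1}$, all of multiplicity less than $d$, and $b(G_0)=b$. So $G_0$ is admissible.

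Let $t\ge1$. If fewer than $n$ of $m_3,\dots,m_s$ exceed $t$, then $G_t$ has at most $n$ points in $\PP^{n-1}$. Otherwise the sum in \eqref{bt} is at least $nt+s-n-2$, and $b(G_t)\le b-(s-n-2)\le1$. Either way $G_t$ is admissible.

\medskip
If we are not in Case (1), then
\begin{equation}\label{small}
m_{n+1}+m_s\le d .
\end{equation}
This is clear if $m_1+m_2\le d$. Otherwise $b=n\ge2$, so $s\ge2n+2$ and
\[
(n+1)(m_{n+1}+m_s)\le\sum_i m_i=n(d+1),
\]
which gives \eqref{small}. The divisor $D'$ is admissible, hence acyclic by induction. It remains to verify condition (i) or (ii) of Lemma \ref{remove}.

\medskip
\emph{Case (2): \eqref{small} holds, and $b\le1$ or $m_{n+1}\le d-2$.}
We show that $\hat D$ is admissible, so that (i) holds by induction. Since $b(\hat D)=b$, we may assume that $2\le b\le n$ and $m_{n+1}\le d-2$. In particular $d\ge3$, and all multiplicities $\hat m_i$ of $\hat D$ are at most $d-2$. So we only need $b\le\hat s-n-2$, where $\hat s$ is the number of positive $\hat m_i$.

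If $m_n\ge2$, then $\hat s=s$ and there is nothing to prove. If $m_n=1$, at most $n-1$ of the $\hat m_i$ exceed $1$. As $n+d\ge5$, we get
\[
b-\hat s=\sum_{\hat m_i>0}(\hat m_i-1)-n(d-1)\le(n-1)(d-3)-n(d-1)\le-n-2 .
\]

\medskip
\emph{Case (3): \eqref{small} holds, $b\ge2$ and $m_{n+1}=d-1$.}
Then $m_s=1$, and to verify (ii) we must show that $h^0(D')>0$. If $d=2$, then $D'$ consists of $2n+b-1<3n\le\binom{n+2}{2}$ simple points, and we are done.

Let $d\ge3$. Then $m_1+m_2=2d-2>d$, $s-1\ge n+3$ and $b(D')=b-1\le n-1$, so Case (1) applies to $D'$. By Lemma \ref{merge}, we have $h^0(D')\ge h^0(G'_1)$, where $G'_1$ is the divisor attached to $D'$ for $t=1$. It has degree $d-1$ in $\PP^{n-1}$ and multiplicities at most $d-1$. By \eqref{bt}, we have $b(G'_1)=b-(s-n-2)\le0$.

Such a divisor is effective (cf. \cite[Lemma 4.24]{CT}). To see this, list its points, repeating each one consecutively as often as its multiplicity, and deal the list cyclically into $d-1$ piles. Each pile consists of at most $n-1$ points, without repetition, and so lies on a hyperplane of $\PP^{n-1}$. The product of these $d-1$ hyperplanes is a non-zero section.
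\end{proof}

\section{Proof of the vanishing theorem}\label{section main}

\begin{proof}[Proof of Theorem \ref{main}]
We first check the hypothesis of Theorem \ref{comparison}, as in \cite[Section 4.2]{DP}. Suppose that $I,J\in\Delta_r$ and $|I\cup J|\ge n+2$. Choose disjoint $I'\subseteq I$ and $J'\subseteq J$ with $|I'|+|J'|=n+2$. Both are non-empty, since $|I|,|J|\le n$. Then
\[
2\le K_{I'}+K_{J'}=\sum_{i\in I'\cup J'}m_i-nd\le b-(s-n-2)\le1,
\]
which is absurd.

By Theorem \ref{acyclicity}, the complex $C=C(D)$ is exact in positive degrees, so $h^0(D)=\sum_j(-1)^j\lambda_j=\ldim(D)$. By Theorem \ref{comparison}, we have $H^i(D_{(r)})=0$ for $i\ne0,r+1$, and $H^{r+1}(D_{(r)})$ is the cokernel of $C^r\to C^{r+1}$. Hence there is an exact sequence
\[
0\to H^{r+1}(D_{(r)})\to C^{r+2}\to C^{r+3}\to\cdots\to0 .
\]
Taking dimensions proves (b).

For $r=n-1$, only the $\lambda_j$ with $j\ge n+1$ occur in (b). If $b\le n$ they all vanish, because $K_I\le b<|I|$ whenever $|I|\ge n+1$. If $b>n$, then $s\le n+1$ by admissibility, and $s\geq n+1$ because $m_i\le d+1$. In this case $h^n(\tilde D)=\lambda_{n+1}=\binom{b-1}{n}$. This proves (a).
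\end{proof}

\begin{example}
For $D=2H-2E_1-2E_2$ and $n=3$, the terms of $C(D)$ have dimensions $10,8,1$. Thus $h^0(D)=3$ and $h^1(D)=1$. Blowing up the line $L_{12}$ restores the last term of the complex, and $h^1(D_{(1)})=0$.

For the non-effective divisor $D=-E_1-E_2-E_3$ and $n=2$, the dimensions are $1,3,3,1$. The last term corresponds to $L_{123}=\PP^2$, which is never blown up. It accounts for $h^2(\tilde D)=1$, where $\tilde D=-6H+3(E_1+E_2+E_3)$.
\end{example}

\end{document}
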